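\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defn}[prop]{Definition}

\title{A discrete Howe--Moore theorem and its sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ergodic action of $\SL_n(\Z)$ can have many $\SL_m(\Z)$-invariant sets, so the Howe--Moore theorem fails for this pair. Fr\k{a}czyk and Machado raised the problem of understanding this failure or, equivalently, the invariant random subsets of $\SL_n(\Z)/\SL_m(\Z)$. We show that the answer changes abruptly at $2m=n+2$.

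If $2m\geq n+2$, then in every probability preserving action the correlations of generic translates of $\SL_m(\Z)$-invariant sets are computed on a canonical nilfactor. Under weak mixing the translates are independent, and the weakly mixing invariant random subsets can be described completely. If $2m\leq n+1$, these statements fail. In that range \emph{every} probability preserving action of $\SL_n(\Z)$ is a factor of an invariant random subset of $\SL_n(\Z)/\SL_m(\Z)$.

The threshold is the one at which $L^2(G/H)$ ceases to be tempered, and we prove corresponding results for other semisimple pairs $H<G$. The proofs use a concatenation theorem for Host--Kra factors of non-commuting transformations, and parity checks built from proximal elements of a lattice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant random subsets of coset spaces}
Let $\Lambda$ be a subgroup of a countable group $\Gamma$. An \emph{invariant random subset} of $\Gamma/\Lambda$ is given by a $\Gamma$-invariant probability measure on $\{0,1\}^{\Gamma/\Lambda}$. These objects record the $\Lambda$-invariant sets in probability preserving actions of $\Gamma$, which we call \emph{$\Gamma$-systems}. Indeed, a $\Lambda$-invariant set $A\subset X$ gives the random subset $\{\gamma\Lambda: x\in\gamma A\}$, and every invariant random subset arises in this way.

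For a simple Lie group and a non-compact closed subgroup, the Howe--Moore theorem \cite{HM} says that such a set $A$ is invariant under the whole group. For lattices this is false. Fr\k{a}czyk and Machado \cite{FM} found a substitute for the pair $(\ASL_d(\Z),\SL_d(\Z))$: the correlations of the translates of $A$ are computed on Host--Kra factors, and the translates are independent when $\Z^d$ acts weakly mixingly. They call this a discrete Howe--Moore theorem, and in \cite[\S1.2]{FM} they raise the same problem for
$$\Gamma=\SL_n(\Z),\qquad \Lambda=\SL_m(\Z),\qquad 2\leq m<n,$$
where $\Lambda$ sits in the upper left corner. Here there is no normal subgroup of translations to which Host--Kra theory could be applied. Our goal is to determine for which $(n,m)$ a discrete Howe--Moore theorem holds.

We begin with examples for $m=n-1$. In this case $\Gamma/\Lambda$ is the set of pairs $(v,w)\in\Z^n\times\Z^n$ with $\langle v,w\rangle=1$. Besides Bernoulli subsets and random unions of congruence classes, there are polynomial examples such as
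$$S_1=\{(v,w): \langle\theta,v\rangle\in[0,1/2]+\Z\},\qquad \theta\in(\R/\Z)^n \text{ Haar random}.$$
Any $n+1$ vectors $v_i$ satisfy an integer relation, so the variables $\langle\theta,v_i\rangle$ are never independent. A Howe--Moore theorem must therefore allow for a structured factor. Next, attach independent fair bits $\alpha_v,\beta_w$ to all vectors and set
$$S_2=\{(v,w): \alpha_v=\beta_w=1\}.$$
Now two sites are correlated as soon as they share a coordinate. One must therefore either put the sites in general position or impose a mixing hypothesis. This leads to the following definitions. A \emph{transvection} is an element $u\in\Gamma$ for which $u-1$ has rank one.

\begin{defn}\label{def:nil}
Let $X$ be an $\SL_n(\Z)$-system. For $s\geq1$, let $\cZ^s(u)$ be the Host--Kra factor of order $s$ of a transvection $u$. The \emph{nilfactor of order $s$} of $X$ is the $\Gamma$-invariant $\sigma$-algebra
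$$\cN^s:=\bigcap_{u\text{ transvection}}\cZ^s(u).$$
Elements $\gamma_1,\ldots,\gamma_k\in\Gamma$ are \emph{transverse} if, for all $i\neq j$, the four blocks of $\gamma_i^{-1}\gamma_j$ with respect to $\Z^m\oplus\Z^{n-m}$ have maximal rank.
\end{defn}

By \cite{HK}, on $\cN^s$ almost every ergodic component of every transvection is an inverse limit of $s$-step nilsystems. Transversality is a non-empty Zariski open condition. We write $T^+,T^-\cong\Z^m$ for the unipotent groups filling the last column and the last row of $\SL_{m+1}(\Z)\subset\Gamma$. Each of them generates with $\Lambda$ a copy of $\ASL_m(\Z)$.

\begin{thm}[Discrete Howe--Moore theorem]\label{thm:rigid}
Suppose that $m<n$ and $2m\geq n+2$. Let $(X,\mu)$ be a $\Gamma$-system, let $f_1,\ldots,f_k\in L^\infty(X)$ be $\Lambda$-invariant, and let $\gamma_1,\ldots,\gamma_k\in\Gamma$.
\begin{enumerate}
\item There is $s=s(n,k)$ such that, if the $\gamma_i$ are transverse, then
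\begin{equation}\label{eq:HM}
\int\prod_{i=1}^k\gamma_i\cdot f_i\,d\mu=\int\prod_{i=1}^k\gamma_i\cdot\E[f_i\mid\cN^s]\,d\mu .
\end{equation}
If the upper unitriangular group acts weakly mixingly, then $\cN^s$ is trivial and the right-hand side is $\prod_i\int f_i\,d\mu$.
\item If $T^+$ and $T^-$ act weakly mixingly, then $\int\prod_i\gamma_i\cdot f_i\,d\mu=\prod_i\int f_i\,d\mu$ as soon as no $\gamma_i^{-1}\gamma_j$ with $i\neq j$ is block diagonal.
\item The factor of $X$ generated by the $\Lambda$-invariant sets is disjoint from every mixing $\Gamma$-system.
\end{enumerate}
\end{thm}

Part (2) is the analogue of \cite[Thm.~1.4]{FM}. It gives a theorem of de Finetti type. Let $M<\Gamma$ be the group of block diagonal matrices, so that the fibres of $\Gamma/\Lambda\to\Gamma/M$ are copies of $M/\Lambda\cong\GL_{n-m}(\Z)$.

\begin{cor}\label{cor:deFinetti}
Suppose that $m<n$ and $2m\geq n+2$. An invariant random subset of $\Gamma/\Lambda$ is weakly mixing under $T^+$ and $T^-$ if and only if its restrictions to the fibres of $\Gamma/\Lambda\to\Gamma/M$ are independent copies of one invariant random subset of $\GL_{n-m}(\Z)$.
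\end{cor}

For $m=n-1\geq3$ the fibres are the pairs $\pm(v,w)$, and only a two-parameter family of Bernoulli measures remains. Our second theorem shows that the restriction on $m$ is necessary in all of these statements.

\begin{thm}\label{thm:wild}
Suppose that $m\geq2$ and $2m\leq n+1$.
\begin{enumerate}
\item Every $\Gamma$-system is a factor of an invariant random subset of $\Gamma/\Lambda$.
\item For every $L\geq1$ there is a $\Gamma$-system, with $T^+$ and $T^-$ weakly mixing and all $\cN^s$ trivial, which contains a $\Lambda$-invariant set $A$ of measure $1/2$ with the following properties. Any $L$ translates of $A$ indexed by distinct cosets are independent, but
$$\gamma_1A\cap\cdots\cap\gamma_kA=\emptyset$$
for some transverse $\gamma_1,\ldots,\gamma_k\in\Gamma$.
\end{enumerate}
\end{thm}

Thus $\SL_4(\Z)/\SL_3(\Z)$ is rigid, whereas the invariant random subsets of $\SL_3(\Z)/\SL_2(\Z)$ and of $\SL_5(\Z)/\SL_3(\Z)$ encode all actions of the ambient group. These examples cannot be explained by Zariski dense free products containing $\Lambda$. Indeed, for $m\geq3$ every Zariski dense subgroup of $\Gamma$ containing $\Lambda$ has finite index \cite{CV}.

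\subsection{Tempered and non-tempered pairs}
The same threshold occurs in harmonic analysis. Let $H<G$ be real semisimple groups and let $\mathfrak a_{\mathfrak h}$ be a maximal split abelian subalgebra of $\mathfrak h$. For $Y\in\mathfrak a_{\mathfrak h}$, let $\rho_{\mathfrak h}(Y)$ and $\rho_{\mathfrak g}(Y)$ be the sums of the positive eigenvalues of $\operatorname{ad}Y$ on $\mathfrak h$ and on $\mathfrak g$. Benoist and Kobayashi \cite[Thm.~4.1]{BK1} proved that $L^2(G/H)$ is tempered if and only if $2\rho_{\mathfrak h}\leq\rho_{\mathfrak g}$. For $\SL_n(\R)/\SL_m(\R)$ this reads $2m\leq n+1$. The agreement extends to other pairs.

\begin{thm}\label{thm:general}
Let $\mathbf G$ be a simply connected, almost simple, split $\Q$-group and let $\mathbf H$ be a proper connected semisimple $\Q$-subgroup. Write $G,H$ for the real points, $\Gamma=\mathbf G(\Z)$ and $\Lambda=\Gamma\cap H$.
\begin{enumerate}
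\item If $2\rho_{\mathfrak h}<\rho_{\mathfrak g}$ on $\mathfrak a_{\mathfrak h}\setminus\{0\}$ and $\Lambda$ meets the centre of $G$ trivially, then every $\Gamma$-system is a factor of an invariant random subset of $\Gamma/\Lambda$.
\item If $L^2(G/H)$ is not tempered, then no non-trivial Bernoulli shift over $\Gamma$ is such a factor.
\item If $L^2(G/H)$ is not tempered and $\mathbf G=\SL_n$, then there is a non-empty Zariski open set $\mathcal U\subset\SL_n$ such that \eqref{eq:HM} holds, in every $\Gamma$-system and for all bounded $\Lambda$-invariant $f_i$, whenever $\gamma_i^{-1}\gamma_j\in\mathcal U$ for all $i\neq j$.
\end{enumerate}
\end{thm}

We prove (1) for every lattice in every non-compact simple Lie group with finite centre. The only new case in (3) is the symplectic group. There no general position is needed, and we obtain a statement about all invariant random subsets.

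\begin{thm}\label{thm:symplectic}
Let $n\geq4$ be even, let $Y$ be the set of symplectic forms on $\Q^n$ up to scalars, and let $S$ be an $\SL_n(\Z)$-invariant random subset of $Y$. Put $p_y:=\mathbb P[y\in S\mid\bigvee_s\cN^s]$. Then $S$ has the law of the set obtained by first drawing the field $(p_y)_{y\in Y}$ and then including the sites independently with probabilities $p_y$.
\end{thm}

\subsection{What remains open}
Theorem \ref{thm:rigid} is not a list of all invariant random subsets for $2m\geq n+2$. Without weak mixing it does not describe the correlations of non-transverse sites. Moreover, we describe the nilfactor only through the action of transvections. We expect, but do not prove, the following.

\begin{conj}
For $n\geq3$, the nilfactors of an ergodic $\SL_n(\Z)$-system are factors of inverse limits of affine actions on, possibly disconnected, nilmanifolds.
\end{conj}

For general $H$, Theorem \ref{thm:general} leaves out the tempered pairs for which $2\rho_{\mathfrak h}=\rho_{\mathfrak g}$ in some direction, such as $\SL_p\times\SL_p<\SL_{2p}$. For $H=\SL_m$ this boundary case is $2m=n+1$, and Theorem \ref{thm:wild} covers it.

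\subsection{Outline of the proof}
The rigid case starts from a dimension count. Fix a subspace $F\subset\Q^n$ of dimension $n-m+1$. The elements of $\Gamma$ that act trivially on $F$ and on $\Q^n/F$ form an abelian group. When $2m\geq n+2$, this one group contains a transvection from \emph{every} conjugate of $\Lambda$. A product $g$ of translates of $\Lambda$-invariant functions therefore lies in a box factor in the sense of Host \cite{Host} and Tao--Ziegler \cite{TZ}.

We then project $g$ to the $\Lambda$-invariant functions and vary $F$. In \S\ref{sec:reduction} we show that the projection lies in Host--Kra factors of two opposite unipotent subgroups. This step combines the concatenation theorem of \cite{TZ} with Bessel's inequality, following the idea of \cite[Prop.~3.4]{FM}. To pass from two subgroups to all transvections, we prove in \S\ref{sec:nil} a concatenation theorem for the generators of a Heisenberg group. It plays the part of the Mautner phenomenon. Box seminorms of $2$-step nilpotent actions have been studied for other purposes in \cite{KKS}. Non-transverse sites need a separate argument, given in \S\ref{sec:wm}.

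For the tempered case, in \S\ref{sec:wild} we construct a finite subset of $\Gamma/\Lambda$ whose translates are linearly independent over $\F_2$. The parities of a random set on these translates can then be prescribed freely. Independence is proved by ordering $\Gamma$ by a height function, and showing that the highest of finitely many translates contains a point which lies in no other. The construction uses proximal elements in the manner of \cite{AMS}. We find them in the lattice by mixing, as in \cite{EM}. The resulting systems are relatives of Ledrappier's example \cite{Led} and of the Ornstein--Weiss map \cite{OW}.

\section{Notation, conventions and preliminaries}

A $\Gamma$-system is a standard probability space $(X,\mu)$ with a measure preserving action of $\Gamma$, not necessarily ergodic. Functions are real-valued, $\gamma\cdot f:=f\circ\gamma^{-1}$, and $\sigma$-algebras are taken modulo null sets. For a subgroup $A$, we write $\cI(A)$ for the $\sigma$-algebra of $A$-invariant sets. Up to the end of \S\ref{sec:wm}, $\Gamma=\SL_n(\Z)$ with $n\geq3$.

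\subsection{Box factors}
Let $A_1,\ldots,A_k$ be subgroups of a finitely generated abelian subgroup of $\Gamma$. Put $\Delta_af:=f\,(a\cdot f)$, and let $\E_{a\in A}$ denote the limit of averages along a F{\o}lner sequence of $A$. The \emph{box seminorm} of $f\in L^\infty(X)$ is defined by
$$\|f\|_{A_1,\ldots,A_k}^{2^k}:=\E_{a_k\in A_k}\cdots\E_{a_1\in A_1}\int\Delta_{a_1}\cdots\Delta_{a_k}f\,d\mu .$$
We take its basic properties from \cite{Host} and \cite[\S2]{TZ}. The limits exist and depend neither on the F{\o}lner sequences nor on the order of the list. The seminorm does not decrease when the list is lengthened or one of the groups is replaced by a subgroup. There is a $\sigma$-algebra $\cZ(A_1,\ldots,A_k)$, the \emph{box factor}, such that
$$\|f\|_{A_1,\ldots,A_k}=0\iff\E[f\mid\cZ(A_1,\ldots,A_k)]=0 .$$
In these lists an element stands for the cyclic group that it generates. The Host--Kra factor of order $s$ is $\cZ^s(A):=\cZ(A,\ldots,A)$, with $s+1$ entries. We will use the following facts.

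\begin{enumerate}
\item[(Z1)] We have $\cZ(A)=\cI(A)$. The box factor grows when the list is lengthened or a group is shrunk. In particular, if $g_i$ is $A_i$-invariant for each $i$, then $g_1\cdots g_k$ is $\cZ(A_1,\ldots,A_k)$-measurable.
\item[(Z2)] For $\gamma\in\Gamma$, we have $\gamma\cZ(A_1,\ldots,A_k)=\cZ(\gamma A_1\gamma^{-1},\ldots,\gamma A_k\gamma^{-1})$.
\item[(Z3)] If $k\geq2$, replacing the $A_i$ by finite index subgroups does not change the box factor.
\item[(Z4)] If a $\sigma$-algebra $\cB$ is preserved by $A_1,\ldots,A_k$, then the conditional expectations onto $\cB$ and onto $\cZ(A_1,\ldots,A_k)$ commute.
\end{enumerate}

The first two follow at once from the properties above. For (Z3), note that
\begin{equation}\label{eq:recursion}
\|f\|_{A_1,\ldots,A_k}^{2^k}=\E_{a\in A_k}\|\Delta_af\|_{A_1,\ldots,A_{k-1}}^{2^{k-1}}
\end{equation}
is an average of non-negative terms. Passing to a subgroup of index $q$ thus multiplies it by at most $q$. For (Z4), the box factor of the factor $\cB$ is $\cB\cap\cZ(A_1,\ldots,A_k)$ by \cite[\S2]{TZ}, and the seminorm of $f\in L^\infty(\cB)$ can be computed in $\cB$. Hence $\E[f\mid\cZ(A_1,\ldots,A_k)]$ is $\cB$-measurable; compare \cite[Lem.~3.3]{FM}.

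The main external input is the following concatenation theorem.

\begin{thm}[{Tao--Ziegler, \cite[Thm.~1.16]{TZ}}]\label{thm:TZ}
If $A_1,\ldots,A_k,B_1,\ldots,B_l$ lie in a common finitely generated abelian group, then
$$\cZ(A_1,\ldots,A_k)\cap\cZ(B_1,\ldots,B_l)\subset\cZ\bigl((A_iB_j)_{i\leq k,\,j\leq l}\bigr).$$
\end{thm}

By (Z2) and (Z4), the conditional expectations onto the two factors on the left commute. Consequently
\begin{equation}\label{eq:concat}
g\in L^\infty\bigl(\cZ((B_j)_j)\bigr)\implies\E\bigl[g\mid\cZ((A_i)_i)\bigr]\in L^\infty\bigl(\cZ((A_iB_j)_{i,j})\bigr).
\end{equation}

\begin{lem}\label{lem:wm}
If each $A_i$ acts weakly mixingly, then $\|f\|_{A_1,\ldots,A_k}=|\int f\,d\mu|$ for all $f\in L^\infty(X)$. In particular, the box factor is trivial.
\end{lem}

\begin{proof}
For $k=1$ this is the mean ergodic theorem. By induction, the right-hand side of \eqref{eq:recursion} is $\E_{a\in A_k}|\int f\,(a\cdot f)\,d\mu|^{2^{k-1}}$. By weak mixing this equals $|\int f\,d\mu|^{2^k}$.
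\end{proof}

\subsection{Transvections and splittings}
Let $V:=\Q^n$. For a subspace $F\subset V$, let $F^\perp\subset V^*$ be its annihilator. For $x\in V$ and $\phi\in V^*$, let $x\otimes\phi$ be the map $v\mapsto\phi(v)x$. The transvections are the integral matrices $1+x\otimes\phi\neq1$ with $\phi(x)=0$. The group
$$U_F:=\Gamma\cap(1+F\otimes F^\perp)$$
is free abelian, and we identify $U_F\otimes\Q$ with $F\otimes F^\perp$.

Put $r:=n-m$, so that $2m\geq n+2$ is equivalent to $2r+2\leq n$. A \emph{splitting} is a pair $\sigma=(E,W)$ with $V=E\oplus W$ and $\dim E=m$. We set
$$\Lambda_\sigma:=\{\gamma\in\Gamma:\gamma E=E,\ \gamma|_W=1\}.$$
This group is Zariski dense in $\SL(E)$ and normalises $U_E$ and $U_W$. A transvection $1+x\otimes\phi$ belongs to $\Lambda_\sigma$ if and only if $x\in E$ and $\phi\in W^\perp$. The standard splitting gives $\Lambda$, and $\Lambda_{\gamma\sigma}=\gamma\Lambda_\sigma\gamma^{-1}$.

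When $m\geq r$, we call two splittings $(E,W)$ and $(E',W')$ \emph{transverse} if
$$E+E'=V,\qquad W\cap W'=E\cap W'=E'\cap W=0 .$$
For the standard splitting and its image under $\gamma$, these four conditions say that the four blocks of $\gamma$ have maximal rank.

\section{The nilfactor of an $\SL_n(\Z)$-system}\label{sec:nil}

The goal of this section is to show that two opposite unipotent subgroups suffice to detect the nilfactor.

\begin{prop}\label{prop:opposite}
For every $s\geq1$ there is $s'$ such that, for every $\Gamma$-system and every decomposition $V=E\oplus W$ into non-zero subspaces,
$$\cZ^s(U_E)\cap\cZ^s(U_W)\subset\cN^{s'}.$$
\end{prop}

\subsection{Concatenation in the Heisenberg group}

\begin{lem}\label{lem:heis}
For every $s\geq1$ there is $s'$ with the following property. If $c=aba^{-1}b^{-1}$ commutes with $a$ and $b$, then
$$\cZ^s(a)\cap\cZ^s(b)\subset\cZ^{s'}(c).$$
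\end{lem}

\begin{proof}
Put $l:=(s+1)(2^{s+1}-1)$ and $s':=(s+1)l-1$. The $\sigma$-algebra on the left is preserved by $c$. By (Z4), it is enough to show that a bounded function $f$ which is measurable with respect to it, and satisfies $\E[f\mid\cZ^{s'}(c)]=0$, is zero.

The quantity $\|f\|_{b,\ldots,b}^{2^{s+1}}$, with $s+1$ entries, is the iterated average over $h\in\Z^{s+1}$ of $\int fg_h\,d\mu$, where
$$g_h:=\prod_{\epsilon\in\{0,1\}^{s+1}\setminus\{0\}}b^{\epsilon\cdot h}\cdot f .$$
Suppose that all the exponents $\epsilon\cdot h$ are non-zero. This excludes finitely many hyperplanes, which do not affect the average.

By (Z2), $b^j\cdot f$ is measurable with respect to $\cZ^s(b^jab^{-j})=\cZ^s(ac^{-j})$. By (Z1), $g_h$ is therefore measurable with respect to a box factor $\cZ(ac^{j_1},\ldots,ac^{j_l})$ in which every $j_i$ is non-zero. All of these elements lie in the abelian group $\langle a,c\rangle$. By \eqref{eq:concat}, $\E[g_h\mid\cZ^s(a)]$ is measurable with respect to a box factor with $(s+1)l$ entries, each of the form $\langle a,ac^{j_i}\rangle\supset\langle c^{j_i}\rangle$. By (Z1) and (Z3), this factor is contained in $\cZ^{s'}(c)$. Hence
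$$\int fg_h\,d\mu=\int f\,\E[g_h\mid\cZ^s(a)]\,d\mu=0 .$$
It follows that $\|f\|_{b,\ldots,b}=0$, and so $f=\E[f\mid\cZ^s(b)]=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:opposite}}

\begin{proof}
Put $\cB:=\cZ^s(U_E)\cap\cZ^s(U_W)$. Call a tensor $x\otimes\phi$ with $\phi(x)=0$ \emph{good} if $\cB\subset\cZ^{s'}(1+q\,x\otimes\phi)$, with $s'\geq1$ bounded in terms of $s$. Here $q$ is any non-zero rational making the matrix integral; by (Z3) the choice does not matter. Tensors in $E\otimes E^\perp$ or $W\otimes W^\perp$ are good by (Z1). We have two rules, each of which will be used a bounded number of times.

\emph{Sums.} If two good tensors share the vector $x$, or share the form $\phi$, then their sum is good. Indeed, the corresponding matrices $a,a'$ commute, and Theorem \ref{thm:TZ} gives $\cB\subset\cZ^{s''}(\langle a,a'\rangle)\subset\cZ^{s''}(aa')$ with $s''$ bounded in terms of $s$.

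\emph{Commutators.} If $x\otimes\psi$ and $y\otimes\phi$ are good, $\phi(x)=0$ and $\psi(y)\neq0$, then $x\otimes\phi$ is good. Indeed, the commutator of $1+x\otimes\psi$ and $1+y\otimes\phi$ is $1+\psi(y)\,x\otimes\phi$, which commutes with both. After rescaling, Lemma \ref{lem:heis} applies.

Now let $\phi(x)=0$, and write $x=x_E+x_W$.

\emph{Step 1 ($x\in E$ and $\phi\in W^\perp$).} Choose $\psi\in E^\perp$ and $y\in W$ with $\psi(y)\neq0$, and take the commutator.

\emph{Step 2 ($x\in E$ or $x\in W$).} Suppose that $x\in E$. Write $\phi=\phi_1+\phi_2$ with $\phi_1\in W^\perp$ and $\phi_2\in E^\perp$. Both forms vanish on $x$, so $x\otimes\phi$ is good by Step 1 and the sum rule. The case $x\in W$ is symmetric.

\emph{Step 3 ($\phi(x_E)=0$).} Then also $\phi(x_W)=0$, and we conclude by Step 2 and the sum rule.

\emph{Step 4 ($\phi(x_E)\neq0$).} Then also $\phi(x_W)\neq0$, so by symmetry we may assume that $\dim E\geq2$. Choose $0\neq y\in E\cap\ker\phi$. As $y$ is not a multiple of $x_E$, there is $\psi\in W^\perp$ with $\psi(x_E)=0$ and $\psi(y)\neq0$. The tensor $x\otimes\psi$ is good by Step 3 and $y\otimes\phi$ is good by Step 2. The commutator rule finishes the proof.
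\end{proof}

\subsection{A criterion for triviality}

\begin{lem}\label{lem:trivial}
If the upper unitriangular group $N<\Gamma$ acts weakly mixingly, then $\cN^s$ is trivial for every $s$.
\end{lem}

\begin{proof}
List the elementary generators $u_1,\ldots,u_d$ of $N$ by decreasing distance from the diagonal, and put $N_j:=\langle u_1,\ldots,u_j\rangle$. Then $[N,N_j]\subset N_{j-1}$. The $\sigma$-algebras $\cB_j:=\cN^s\cap\cI(N_j)$ are preserved by $N$, and $\cB_d$ is trivial.

Suppose that $\cB_j$ is trivial. On $\cB_{j-1}$, the element $u_j$ acts ergodically and commutes with $N$. Its eigenspaces are therefore $N$-invariant lines, and so they consist of constants. Thus $u_j$ is weakly mixing on $\cB_{j-1}$. By Lemma \ref{lem:wm}, every $f\in L^\infty(\cB_{j-1})$ of mean zero is orthogonal to $\cZ^s(u_j)$. Since $\cB_{j-1}\subset\cZ^s(u_j)$, we see that $\cB_{j-1}$ is trivial. By descending induction, so is $\cB_0=\cN^s$.
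\end{proof}

\section{Reduction to the nilfactor}\label{sec:reduction}

In this section we prove the following result.

\begin{thm}\label{thm:reduction}
Let $\Lambda_0,\ldots,\Lambda_k<\Gamma$ be of one of the following two kinds:
\begin{enumerate}
\item[(a)] $\Lambda_i=\Lambda_{\sigma_i}$ for pairwise transverse splittings $\sigma_i$, where $r\geq1$ and $2r+2\leq n$;
\item[(b)] $\Lambda_i=\Gamma\cap\Sp(\omega_i)$ for pairwise non-proportional symplectic forms $\omega_i$ on $V$, where $n\geq4$.
\end{enumerate}
There is $s=s(n,k)$ such that, for every $\Gamma$-system, every $\Gamma$-invariant $\sigma$-algebra $\cB\supset\cN^s$ and all $f_i\in L^\infty(\cI(\Lambda_i))$,
$$\int f_0\cdots f_k\,d\mu=\int\E[f_0\mid\cB]\cdots\E[f_k\mid\cB]\,d\mu .$$
\end{thm}

\subsection{A Bessel argument}
Let $\Lambda'<\Gamma$ normalise a free abelian subgroup $T$ of rank $D\geq1$, and let $f_1,\ldots,f_k\in L^\infty(X)$. Call $(t_1,\ldots,t_k)\in T^k$ \emph{admissible} if there are $a_1,\ldots,a_k\in\Lambda'$ such that the $2k$ elements $a_i,t_i$ commute pairwise and $a_it_i$ fixes $f_i$ for each $i$.

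\begin{lem}\label{lem:bessel}
Suppose that for every finite union $Q$ of proper subspaces of $T\otimes\Q$ there are an admissible tuple $(t_i)$ and $\lambda\in\Lambda'$ with $\lambda t_i\lambda^{-1}\notin Q$ for all $i$. Then $\E[f_1\cdots f_k\mid\cI(\Lambda')]$ is $\cZ^s(T)$-measurable, where $s=k^{kD}$.
\end{lem}

\begin{proof}
Put $g:=f_1\cdots f_k$, $g':=\E[g\mid\cI(\Lambda')]$ and $f:=g'-\E[g'\mid\cZ^s(T)]$. By (Z2), $f$ is $\Lambda'$-invariant. Hence $\|f\|_2^2=\int fg'\,d\mu=\int fg\,d\mu$. We must show that $f=0$.

\emph{Step 1 (control by one tuple).} Let $(t_i)$ be admissible and put $A:=\langle a_1,\ldots,a_k\rangle$. By (Z1), $g$ is $\cZ(a_1t_1,\ldots,a_kt_k)$-measurable. Since $t_i\in\langle A,a_it_i\rangle$, it follows from \eqref{eq:concat} and (Z1) that $\E[g\mid\cI(A)]$ is $\cZ(t_1,\ldots,t_k)$-measurable. As $f$ is $A$-invariant,
\begin{equation}\label{eq:control}
\|f\|_2^2=\int f\,\E[g\mid\cI(A)]\,d\mu\leq\bigl\|\E[f\mid\cZ(t_1,\ldots,t_k)]\bigr\|_2\,\|g\|_2 .
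\end{equation}
By (Z2) and the invariance of $f$, the right-hand side is unchanged if the tuple is conjugated by an element of $\Lambda'$.

\emph{Step 2 (tuples in general position).} Choose successively $\Lambda'$-conjugates $(t_{1,j},\ldots,t_{k,j})$, $j\geq1$, of admissible tuples, so that no entry of the $j$-th tuple lies in a subspace spanned by fewer than $D$ entries of earlier tuples. Then, for each $i$, any $D$ terms of the sequence $(t_{i,j})_j$ generate a finite index subgroup of $T$.

Let $P_j$ be the conditional expectation onto $\cZ(t_{1,j},\ldots,t_{k,j})$, and let $P$ be that onto $\cZ^s(T)$. All these projections commute. By repeated use of Theorem \ref{thm:TZ}, the product of any $kD$ of the $P_j$ has its range in a box factor with $k^{kD}$ entries. Each entry is generated by one element from each of the $kD$ tuples. Some index $i$ is chosen at least $D$ times, so each entry has finite index in $T$. By (Z1) and (Z3), this box factor is contained in $\cZ^s(T)$.

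Thus, on $\ker P$, any $kD$ of the commuting projections $P_j$ have product zero. It follows that
$$\sum_j\|P_jf\|_2^2\leq kD\,\|f\|_2^2 .$$
Hence $\|P_jf\|_2\to0$, and \eqref{eq:control} gives $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

\begin{proof}
We may assume that $k\geq1$. Put $g:=f_1\cdots f_k$. We will find a subgroup $\Lambda'\subset\Lambda_0$ and a decomposition $V=E\oplus W$ such that Lemma \ref{lem:bessel} applies both to $T=U_W$ and to $T=U_E$.

Let us first see why this is enough. By Proposition \ref{prop:opposite}, $g':=\E[g\mid\cI(\Lambda')]$ is then $\cN^s$-measurable for some $s=s(n,k)$. Both $f_0$ and $\E[f_0\mid\cB]$ are $\Lambda_0$-invariant, so
$$\int f_0\,g\,d\mu=\int f_0\,g'\,d\mu=\int\E[f_0\mid\cB]\,g'\,d\mu=\int\E[f_0\mid\cB]\,g\,d\mu .$$
The hypotheses are symmetric in the indices and survive this replacement. We can therefore replace the functions one at a time.

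Below, the matrices $a_i,t_i$ are first constructed with rational entries. Replacing them by a common power makes them integral, and only rescales the tensors $t_i-1$.

\emph{Case (a).} Write $\sigma_i=(E_i,W_i)$, and take $\Lambda':=\Lambda_0$ and $(E,W):=(E_0,W_0)$. For $i\geq1$ we have $E_i\cap W=0$ and $E_i+E=V$. Hence $E_i$ is the graph of a surjective linear map $L_i\colon E\to W$.

Let $0\neq e\in E$ and put $F:=W+\Q e$. Since $\dim(F+W_i)\leq2r+1<n$, there is $0\neq\phi_i\in(F+W_i)^\perp$. Set
$$a_i:=1+e\otimes\phi_i\in\Lambda_0,\qquad t_i:=1+L_ie\otimes\phi_i\in U_W .$$
These elements lie in the abelian group $U_F$, and $a_it_i=1+(e+L_ie)\otimes\phi_i\in\Lambda_i$. So $(t_i)$ is admissible. For $\lambda\in\Lambda_0$ we have $\lambda t_i\lambda^{-1}=1+L_ie\otimes(\phi_i\circ\lambda^{-1})$.

Let $Q_1,\ldots,Q_l$ be proper subspaces of $W\otimes W^\perp$. Each $\{w\in W:w\otimes W^\perp\subset Q_j\}$ is a proper subspace of $W$. As the $L_i$ are surjective, we can choose $e$ so that no $L_ie$ lies in any of these subspaces. Then each $\{\phi\in W^\perp:L_ie\otimes\phi\in Q_j\}$ is a proper subspace of $W^\perp$. The connected group $\SL(E)$ acts irreducibly on $W^\perp$, and $\Lambda_0$ is Zariski dense in it. Hence one $\lambda\in\Lambda_0$ moves all the $\phi_i$ out of all these subspaces. This verifies the hypothesis of Lemma \ref{lem:bessel} for $U_W$.

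For $U_E$, apply the same argument to the dual action of $\Gamma$ on $V^*$. There $\Lambda_i$ is the group attached to the splitting $(W_i^\perp,E_i^\perp)$, these splittings are again pairwise transverse, and $U_E$ becomes $U_{E^\perp}$.

\emph{Case (b).} For $i\geq1$, the vectors $e$ for which $\omega_i(e,\cdot)$ is proportional to $\omega_0(e,\cdot)$ lie in the eigenspaces of a non-scalar operator. Choose $e$ outside all of these finitely many proper subspaces, and put $\phi:=\omega_0(e,\cdot)$. Let $W\ni e$ be an $\omega_0$-nondegenerate plane, let $E$ be its $\omega_0$-orthogonal complement, and put
$$\Lambda':=\Gamma\cap\bigl(\Sp(\omega_0|_W)\times\Sp(\omega_0|_E)\bigr).$$
This group is Zariski dense in the displayed product, which is connected and acts irreducibly on $W\otimes W^\perp$ and on $E\otimes E^\perp$. It is therefore enough to find, for each of $U_W$ and $U_E$, one admissible tuple with non-trivial entries.

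For $U_W$, write $\omega_i(e,\cdot)=c_i\phi+\phi_i$ with $\phi_i\in W^\perp$. By the choice of $e$ we have $\phi_i\neq0$. Take $a_i:=1+c_i\,e\otimes\phi$ and $t_i:=1+e\otimes\phi_i$. These commute, and $a_it_i=1+e\otimes\omega_i(e,\cdot)$ preserves $\omega_i$.

For $U_E$, let $x_i$ be the vector with $\omega_i(x_i,\cdot)=\phi$. It lies in $\ker\phi=\Q e\oplus E$, so $x_i=c_i'e+z_i$ with $z_i\in E$. By the choice of $e$ we have $z_i\neq0$. Take $a_i:=1+c'_i\,e\otimes\phi$ and $t_i:=1+z_i\otimes\phi$. These commute, and $a_it_i=1+x_i\otimes\omega_i(x_i,\cdot)$ preserves $\omega_i$.
\end{proof}

\section{From weak mixing to independence}\label{sec:wm}

Throughout this section $r\geq1$ and $2r+2\leq n$, so that $m\geq3$. We assume that $T^+$ and $T^-$ act weakly mixingly on $X$, and abbreviate $\cI_\sigma:=\cI(\Lambda_\sigma)$.

\begin{thm}\label{thm:independence}
The $\sigma$-algebras $\cI_\sigma$, indexed by all splittings $\sigma$, are independent.
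\end{thm}

We prove this first for splittings that share a vector or a linear form, then along certain unipotent orbits, and finally in general.

\subsection{Splittings with a common vector or form}

\begin{lem}\label{lem:classes}
\begin{enumerate}
\item Let $0\neq\phi\in V^*$. Sort the splittings $(E,W)$ with $W\subset\ker\phi$ into classes according to the subspace $E\cap\ker\phi$. Then the joins of the $\cI_\sigma$ over the different classes are independent.
\item The same holds for the splittings $(E,W)$ with $E\ni e$, sorted according to $W+\Q e$, where $0\neq e\in V$ is fixed.
\end{enumerate}
\end{lem}

\begin{proof}
The two statements are dual, so we prove (1). Every subgroup of $U_{\ker\phi}$ of rank at least $m$ contains a finite index subgroup of a $\Gamma$-conjugate of $T^+$. It therefore acts weakly mixingly.

The join over the class of a subspace $E'=E\cap\ker\phi$ is contained in $\cI(A)$, where $A:=\Gamma\cap(1+E'\otimes\phi)$ has rank $m-1$. Let $A_0,\ldots,A_l$ come from distinct classes, and let $g_j$ be bounded and $A_j$-invariant. By \eqref{eq:concat}, $\E[g_1\cdots g_l\mid\cI(A_0)]$ is $\cZ(A_0A_1,\ldots,A_0A_l)$-measurable. Each $A_0A_j$ has rank at least $m$, so this function is constant by Lemma \ref{lem:wm}. Independence follows by induction on $l$.
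\end{proof}

\subsection{Unipotent orbits}

\begin{lem}\label{lem:orbit}
Let $\sigma=(E,W)$ be a splitting. Let $F$ be a subspace of dimension $r+1$ with $F+E=V$ and $F\cap W=0$. Then the $\sigma$-algebras $\cI_{u\sigma}$, for $u\in U_F/(U_F\cap\Lambda_\sigma)$, are independent.
\end{lem}

\begin{proof}
Write $F\cap E=\Q e$. Choose $0\neq\phi\in(F+W)^\perp$ and put $E':=E\cap\ker\phi$, so that $\ker\phi=F+E'$. We apply Lemma \ref{lem:classes} three times. Each time the classes are the cosets of a subgroup, and by translation it remains to prove independence within that subgroup.

\emph{Step 1.} For $u\in U_F$ we have $uW\subset W+F\subset\ker\phi$ and $uE\cap\ker\phi=uE'$. This reduces us to $U_1:=\{u\in U_F:uE'=E'\}$.

If $u\in U_1$, then $u-1$ kills $F$ and maps $E'$ into $F\cap E=\Q e$. So it maps $\ker\phi$ into $\Q e$. In particular,
\begin{equation}\label{eq:W}
uW\subset W+\Q e\qquad(u\in U_1).
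\end{equation}

\emph{Step 2.} The space $(W+\Q e)^\perp$ has dimension $m-1\geq2$. Choose in it a form $\psi$ which is not a multiple of $\phi$. As both forms vanish on $W$, the form $\psi$ does not vanish on $E'$. For $u\in U_1$, the space $uE$ contains $E'$, and hence $uE=E'+(uE\cap\ker\psi)$. So $uE\cap\ker\psi$ determines $uE$. By \eqref{eq:W} we can apply Lemma \ref{lem:classes}(1) to $\psi$. This reduces us to $U_2:=\{u\in U_1:uE=E\}$.

\emph{Step 3.} Choose $e'\in E\setminus\Q e$. For $u\in U_2$, \eqref{eq:W} gives $uW=(uW+\Q e')\cap(W+\Q e)$. So $uW+\Q e'$ determines $uW$. Lemma \ref{lem:classes}(2), applied to $e'$, reduces us to the elements $u\in U_2$ with $uW=W$. Such an element satisfies $(u-1)W\subset F\cap W=0$, and therefore lies in $\Lambda_\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:independence}}

\begin{proof}
Let $\sigma_i=(E_i,W_i)$, $0\leq i\leq k$, be distinct splittings, and let $f_i\in L^\infty(\cI_{\sigma_i})$ with $\int f_0\,d\mu=0$. It is enough to show that $\int f_0\cdots f_k\,d\mu=0$.

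For each $i\geq1$ with $E_i=E_0$, fix $w_i\in W_0\setminus W_i$. A generic subspace $F$ of dimension $r+1$ satisfies $F+E_0=V$, and has trivial intersection with finitely many given subspaces of dimension at most $m-1$. Since $r+1\leq m-1$, we can require that $F$ meets trivially the space $W_0$, the spaces $E_0\cap E_i$ with $E_i\neq E_0$, and the spaces $W_i+\Q w_i$ with $i\geq1$ and $E_i=E_0$.

For $i\geq1$, choose non-zero $e_i\in F\cap E_i$ and $\phi_i\in(F+W_i)^\perp$. If $E_i\neq E_0$, then $e_i\notin E_0$. If $E_i=E_0$, then $w_i\notin F+W_i$, and we can arrange that $\phi_i(w_i)\neq0$. After rescaling, $t_i:=1+e_i\otimes\phi_i$ lies in $U_F\cap\Lambda_{\sigma_i}$. In both cases it has non-zero image in the torsion-free group $U_F/(U_F\cap\Lambda_{\sigma_0})$.

It follows that, for $h\in\Z^k$ outside finitely many proper subspaces, no product $\prod_{i\in I}t_i^{h_i}$ with $I\neq\emptyset$ lies in $\Lambda_{\sigma_0}$. For such $h$, Lemma \ref{lem:orbit} shows that $f_0$ is independent of the product of the other $2^k-1$ factors in $\Delta_{t_1^{h_1}}\cdots\Delta_{t_k^{h_k}}f_0$. This function thus has integral zero, and so $\|f_0\|_{t_1,\ldots,t_k}=0$. Since $f_1\cdots f_k$ is $\cZ(t_1,\ldots,t_k)$-measurable by (Z1), it is orthogonal to $f_0$.
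\end{proof}

\section{Parity checks in the tempered range}\label{sec:wild}

In this section $G$ is a connected non-compact simple Lie group with finite centre, $\Gamma<G$ is any lattice, and $\Lambda<\Gamma$ is a subgroup.

\subsection{Stable flags}
Fix a Cartan involution and an Iwasawa decomposition $G=KAN$. Give $\bigwedge^{\dim N}\mathfrak g$ the inner product defined by the involution. Let $\xi_0$ be a unit vector on the line $\bigwedge^{\dim N}\mathfrak n$, and put $\mathcal S:=K\xi_0$. Then $G\xi_0=\R_{>0}\mathcal S$, and the lines $[\xi]$ with $\xi\in\mathcal S$ form the flag manifold of $G$. We fix a regular one-parameter subgroup $(a_t)$ of $A$, normalised so that $e^{-t}a_t$ converges to the orthogonal projection onto $\R\xi_0$ as $t\to\infty$.

\begin{defn}
A flag is \emph{stable} for $\Lambda$ if it has a neighbourhood $O$ such that, for every $R>0$, only finitely many $\lambda\in\Lambda$ satisfy $\|\lambda\xi\|\leq R$ for some $\xi\in\mathcal S$ with $[\xi]\in O$.
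\end{defn}

The stable flags form an open set, which does not depend on the choice of $K$.

\begin{lem}\label{lem:stableSL}
If $m\geq2$ and $2m\leq n+1$, then $\SL_m(\Z)<\SL_n(\R)$ has a stable flag.
\end{lem}

\begin{proof}
Represent a flag $[\xi]$ by unit decomposable vectors $\xi_j\in\bigwedge^j\R^n$. The Iwasawa decomposition gives $\|g\xi\|=\prod_{j=1}^{n-1}\|g\xi_j\|^2$. Put $H:=\SL_m(\R)$, and denote the standard basis by $e_1,\ldots,e_m,w_1,\ldots,w_r$. By hypothesis $r\geq m-1$.

Every $j$ satisfies $j\leq r$ or $j\geq m$. Hence $\bigwedge^j\R^n$ carries a non-zero $H$-invariant linear form. On a non-empty Zariski open set of flags, none of these forms vanishes at the corresponding $\xi_j$. On this set all the $\|h\xi_j\|$, $h\in H$, are bounded below, locally uniformly in the flag.

Next we define $H$-equivariant linear maps $\pi_i\colon\bigwedge^{m-1}\R^n\to\R^m$ for $i<m$, and $\pi_m\colon\bigwedge^m\R^n\to\R^m$. The map $\pi_i$ contracts with all the coordinate forms $w_j^*$ with $j<m$ and $j\neq i$, and then projects to $\R^m$. Consider a flag whose subspace of dimension $m-1$ is spanned by the vectors $e_j+w_j$, $j<m$, and whose next subspace is obtained by adding $e_m$. For this flag, the vectors
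$$\pi_1(\xi_{m-1}),\ \ldots,\ \pi_{m-1}(\xi_{m-1}),\ \pi_m(\xi_m)$$
are non-zero multiples of $e_1,\ldots,e_m$. They therefore form a basis of $\R^m$ on a non-empty Zariski open set of flags. There $\max(\|h\xi_{m-1}\|,\|h\xi_m\|)\geq c\|h\|$, with $c>0$ locally uniform.

On the intersection of the two open sets we obtain $\|h\xi\|\geq c'\|h\|^2$ for all $h\in H$, with $c'>0$ locally uniform.
\end{proof}

\begin{lem}\label{lem:stableH}
Suppose that $\Lambda$ lies in a closed semisimple subgroup $H<G$ with finitely many components, and that $2\rho_{\mathfrak h}<\rho_{\mathfrak g}$ on $\mathfrak a_{\mathfrak h}\setminus\{0\}$. Then $\Lambda$ has a stable flag.
\end{lem}

\begin{proof}
We may assume that $H$ is connected and, by \cite{Mostow}, that it is preserved by the Cartan involution. Write $H=K_H\exp\mathfrak p_{\mathfrak h}$. The Harish-Chandra function of $G$ is $\Xi(g)=\int_K\|g\kappa\xi_0\|^{-1/2}d\kappa$. By \cite[Prop.~7.15]{Knapp}, there is $C>0$ with
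$$\Xi(\exp Y)\leq C(1+\|Y\|)^Ce^{-\rho_{\mathfrak g}(Y)/2}\qquad(Y\in\mathfrak a_{\mathfrak h}).$$
In Cartan coordinates, the Haar measure of $H$ has density $O(e^{\rho_{\mathfrak h}(Y)})$. So $\Xi$ is integrable on $H$. By Fubini's theorem, $h\mapsto\|h\xi\|^{-1/2}$ is integrable on $H$ for some $\xi\in\mathcal S$. This function changes by a bounded factor when $h$ is multiplied on the left by a bounded element. Hence $\|h\xi\|\to\infty$ as $h\to\infty$.

Choose $t_0>0$ such that $\log\|\exp(t_0Y)\xi\|>1$ for all unit vectors $Y\in\mathfrak p_{\mathfrak h}$. By compactness, the same holds for all $\eta\in\mathcal S$ near $\xi$. The function $t\mapsto\log\|\exp(tY)\eta\|$ is convex, because $Y$ acts by a symmetric operator, and it vanishes at $0$. It is therefore at least $t/t_0$ for $t\geq t_0$. Thus $[\xi]$ is stable.
\end{proof}

\subsection{A free submodule of the permutation module}
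We write $\F_2[\Gamma/\Lambda]$ for the module of finite formal sums of cosets.

\begin{prop}\label{prop:free}
Suppose that $\Lambda$ has a stable flag and meets the centre of $G$ trivially. For every $L\geq1$ there are an odd integer $k$ and $\gamma_1,\ldots,\gamma_k\in\Gamma$ such that $c:=\sum_i[\gamma_i\Lambda]\in\F_2[\Gamma/\Lambda]$ has the following property:
$$\sum_{\gamma\in S}\gamma c\ \text{ has more than $L$ non-zero terms for every finite non-empty }S\subset\Gamma .$$
Moreover, once $k$ is fixed, the $\gamma_i$ can be chosen in arbitrarily prescribed cosets $\delta_i\Gamma'$ of any finite index normal subgroup $\Gamma'<\Gamma$.
\end{prop}

\begin{proof}
\emph{Step 1 (repelling directions).} The open sets $\{\xi\in\mathcal S:|\langle\kappa\xi,\xi_0\rangle|>1/2\}$, $\kappa\in K$, cover $\mathcal S$. Take a finite subcover and repeat its members. This gives $\kappa_1,\ldots,\kappa_k\in K$, with $k$ odd, such that every $\xi\in\mathcal S$ lies in more than $L$ of the compact sets
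$$\mathcal S_i:=\{\xi\in\mathcal S:|\langle\kappa_i\xi,\xi_0\rangle|\geq1/2\}.$$

\emph{Step 2 (attracting directions).} The group $\Lambda$ is countable, and each of its non-trivial elements fixes only a null set of flags. We can therefore choose $\ell_i\in K$ such that the flags of the vectors $\eta_i:=\ell_i\xi_0$ are stable and
\begin{equation}\label{eq:distinct}
\lambda[\eta_i]\neq[\eta_j]\qquad\text{for all }\lambda\in\Lambda\text{ and }j\leq k\text{ with }(j,\lambda)\neq(i,1).
\end{equation}

\emph{Step 3 (lattice elements).} Let $O\ni\ell_i$ and $O'\ni\kappa_i$ be open subsets of $G$. By the Howe--Moore theorem, $(a_t)$ is mixing on $G/\Gamma'$. So $a_tO'\Gamma'$ meets $O^{-1}\delta_i^{-1}\Gamma'$ for all large $t$. Shrinking $O$ and $O'$, we find for large $t$ elements
$$g_i(t)=x_i(t)\,a_t\,y_i(t)\in\delta_i^{-1}\Gamma',\qquad x_i(t)\to\ell_i,\quad y_i(t)\to\kappa_i .$$
The operators $e^{-t}g_i(t)$ converge to $v\mapsto\langle\kappa_iv,\xi_0\rangle\,\eta_i$.

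\emph{Step 4 (expansion).} We claim that for all large $t$, and for every $i$,
\begin{equation}\label{eq:expand}
\|g_j(t)^{-1}\lambda\,g_i(t)\,\xi\|>1\qquad\text{whenever }\xi\in\mathcal S_i,\ \lambda\in\Lambda,\ (j,\lambda)\neq(i,1).
\end{equation}
Suppose not. Then for some fixed $i,j$, along a sequence $t\to\infty$, there are $\xi_t\in\mathcal S_i$ and $\lambda_t\in\Lambda$ with $(j,\lambda_t)\neq(i,1)$, and vectors $\zeta_t$ of norm at most $1$, such that
$$\lambda_t\bigl(e^{-t}g_i(t)\xi_t\bigr)=e^{-t}g_j(t)\zeta_t .$$
Along a subsequence, the vector in brackets converges to $\alpha\eta_i$ with $|\alpha|\geq1/2$, and the right-hand side converges to a multiple of $\eta_j$. Since $[\eta_i]$ is stable, the $\lambda_t$ take finitely many values. We may thus assume that $\lambda_t=\lambda$ is constant. In the limit $\lambda[\eta_i]=[\eta_j]$, which contradicts \eqref{eq:distinct}.

\emph{Step 5 (the highest translate).} Fix $t$ satisfying \eqref{eq:expand}, and put $\gamma_i:=g_i(t)^{-1}\in\delta_i\Gamma'$. Let $S\subset\Gamma$ be finite and non-empty. Choose $\gamma\in S$ maximising $\|\gamma^{-1}\xi_0\|$, and put $\xi:=\gamma^{-1}\xi_0/\|\gamma^{-1}\xi_0\|\in\mathcal S$. Let $i$ be an index with $\xi\in\mathcal S_i$.

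Suppose that $\gamma\gamma_i\Lambda=\gamma'\gamma_j\Lambda$ with $\gamma'\in S$. Then $\gamma'^{-1}\gamma=g_j(t)^{-1}\lambda g_i(t)$ for some $\lambda\in\Lambda$. By the choice of $\gamma$, we have $\|\gamma'^{-1}\gamma\,\xi\|\leq1$. So \eqref{eq:expand} forces $j=i$ and $\lambda=1$, that is, $\gamma'=\gamma$. The coset $\gamma\gamma_i\Lambda$ therefore occurs exactly once in $\sum_{\gamma'\in S}\gamma'c$. There are more than $L$ such indices $i$, and they give distinct cosets.
\end{proof}

\subsection{From parity checks to random subsets}
Keep the notation of Proposition \ref{prop:free}, and identify subsets of $\Gamma/\Lambda$ with elements of the compact group $\F_2^{\Gamma/\Lambda}$. Define a continuous equivariant homomorphism
$$\Phi\colon\F_2^{\Gamma/\Lambda}\longrightarrow\F_2^\Gamma,\qquad\Phi(x)_\gamma:=\sum_{i=1}^kx_{\gamma\gamma_i\Lambda}.$$
Its dual is the map $\F_2[\Gamma]\to\F_2[\Gamma/\Lambda]$ sending $\gamma$ to $\gamma c$. This map is injective by Proposition \ref{prop:free}, so $\Phi$ is surjective.

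\begin{prop}\label{prop:universal}
If $\Lambda$ has a stable flag and meets the centre of $G$ trivially, then every $\Gamma$-system is a factor of an invariant random subset of $\Gamma/\Lambda$.
\end{prop}

\begin{proof}
By the Tits alternative, $\Gamma$ contains a free group with a basis $b_1,b_2,\ldots$. Consider the Ornstein--Weiss map \cite{OW}
$$\Psi\colon\F_2^\Gamma\longrightarrow(\F_2^{\mathbb N})^\Gamma,\qquad\Psi(z)_{\gamma,j}:=z_\gamma+z_{\gamma b_j}.$$
It is surjective, because the edges $\{\gamma,\gamma b_j\}$ form a forest. Every $\Gamma$-system is isomorphic to the shift on $(\F_2^{\mathbb N})^\Gamma$ with some invariant measure $\nu$. Draw a point according to $\nu$, and then draw a point of its fibre under $\Psi\circ\Phi$ according to the Haar measure of that coset. Since $\Gamma$ acts by group automorphisms and $\Psi\circ\Phi$ is equivariant, the resulting measure on $\F_2^{\Gamma/\Lambda}$ is invariant. It projects to $\nu$.
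\end{proof}

\begin{prop}\label{prop:ledrappier}
Let $X:=\ker\Phi$, with its Haar measure. Then any $L$ coordinates on $X$ are independent fair bits. Moreover, every subgroup $T\cong\Z^q$ of $\Gamma$ with $q\geq2$ and without finite orbits on $\Gamma/\Lambda$ acts weakly mixingly on $X$.
\end{prop}

\begin{proof}
The dual group of $X$ is $\F_2[\Gamma/\Lambda]/R$, where $R:=\F_2[\Gamma]\,c\cong\F_2[\Gamma]$. A non-empty sum of at most $L$ distinct cosets does not lie in $R$, so it defines a non-trivial character. This proves the first assertion.

For the second, we must show that no non-trivial character has a finite $T$-orbit. Suppose that $\chi+R$ is fixed by a finite index subgroup $T'<T$, with basis $t_1,\ldots,t_q$. Put $\chi_j:=(t_j-1)\chi\in R$. Then
\begin{equation}\label{eq:koszul}
(t_1-1)\chi_j=(t_j-1)\chi_1\qquad(1\leq j\leq q).
\end{equation}
The module $R$ is free over the Laurent polynomial ring $\F_2[T']$, in which $t_1-1$ and $t_2-1$ are non-associate primes. So \eqref{eq:koszul} with $j=2$ gives $\chi_1=(t_1-1)y$ for some $y\in R$. Cancelling $t_1-1$ in \eqref{eq:koszul}, we get $\chi_j=(t_j-1)y$ for all $j$. Thus $\chi-y\in\F_2[\Gamma/\Lambda]$ is fixed by $T'$. Its support is finite and $T$ has no finite orbits, so $\chi=y\in R$.
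\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\sigma$ be the standard splitting. The function $\gamma_i\cdot f_i$ is $\Lambda_{\gamma_i\sigma}$-invariant. Part (1) thus follows from Theorem \ref{thm:reduction}(a) and Lemma \ref{lem:trivial}. Part (2) follows from Theorem \ref{thm:independence}, because the stabiliser of $\sigma$ is $M$.

For (3), consider a joining of $X$ with a mixing system $X'$, and let the $\gamma_i$ be arbitrary. Write $\gamma_i\sigma=(E_i,W_i)$ and fix a subspace $F$ of dimension $r+1$. Both $F\cap E_i$ and $(F+W_i)^\perp$ are non-zero, so there are transvections $t_i\in U_F\cap\Lambda_{\gamma_i\sigma}$. In the joining, $\prod_i\gamma_i\cdot f_i$ is $\cZ(t_1,\ldots,t_k)$-measurable. On the other hand, every $f'\in L^\infty(X')$ of mean zero satisfies $\|f'\|_{t_1,\ldots,t_k}=0$, by Lemma \ref{lem:wm} applied in $X'$. The two functions are therefore orthogonal. Applying this with $X$ replaced by the factor generated by the $\Lambda$-invariant sets proves (3).
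\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deFinetti}]
Since $\Lambda$ is normal in $M$, the coordinates in the fibre over $\gamma M$ are $\cI_{\gamma\sigma}$-measurable. Under weak mixing the fibres are thus independent by Theorem \ref{thm:independence}. By invariance, their laws are translates of one $M/\Lambda$-invariant law.

For the converse, it is enough to see that $T^+$ and $T^-$ have no finite orbits on $\Gamma/M$. A transvection $1+x\otimes\phi$ preserving a splitting $(E,W)$ has either $\phi\in W^\perp$ and $x\in E$, or $\phi\in E^\perp$ and $x\in W$. For fixed $\phi$, or for fixed $x$, such transvections generate a group of rank at most $\max(m,r)-1<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
The group $\Lambda$ contains no non-trivial scalar matrix, and it has a stable flag by Lemma \ref{lem:stableSL}. Part (1) is then Proposition \ref{prop:universal}.

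For (2), let $k$ be given by Proposition \ref{prop:free}. By Zariski density there are transverse $\delta_1,\ldots,\delta_k\in\Gamma$. Choose a prime $p$ modulo which all blocks of all $\delta_i^{-1}\delta_j$, $i\neq j$, still have maximal rank. Take $\gamma_i\equiv\delta_i\pmod p$ in Proposition \ref{prop:free}, so that the $\gamma_i$ are transverse. Put $X:=\ker\Phi$ and $A:=\{x\in X:x_\Lambda=1\}$. Since $k$ is odd and $\sum_ix_{\gamma_i\Lambda}=0$ on $X$, the sets $\gamma_iA$ have empty intersection.

Every conjugate of $\Lambda$ meets $T^+$ and $T^-$ in subgroups of rank at most $m-1$. These two groups therefore have no finite orbits on $\Gamma/\Lambda$. Proposition \ref{prop:ledrappier} now gives their weak mixing and the independence of any $L$ translates of $A$. Finally, $T^+$ is upper unitriangular, so the nilfactors are trivial by Lemma \ref{lem:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
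Part (1) follows from Lemma \ref{lem:stableH} and Proposition \ref{prop:universal}. Suppose from now on that $L^2(G/H)$ is not tempered. The inequality $2\rho_{\mathfrak h}\leq\rho_{\mathfrak g}$ then fails for the complexified pair as well, so that pair is not tempered either.

\emph{Part (2).} By the main theorem of \cite{BK4}, a complex pair is tempered if and only if the orthogonal complement $\mathfrak h^\perp$ for the Killing form contains a regular element. Suppose that $\mathfrak h_{\mathbb C}$ met the nilradical of a Borel subalgebra $\mathfrak b$ trivially. Then $\mathfrak h_{\mathbb C}^\perp+\mathfrak b=\mathfrak g_{\mathbb C}$. So $\mathfrak h_{\mathbb C}^\perp$ would meet $f+\mathfrak b$, where $f$ is the sum of negative simple root vectors. All elements of $f+\mathfrak b$ are regular \cite{Kostant}, a contradiction.

Let $\mathbf N$ be a maximal unipotent $\Q$-subgroup of $\mathbf G$. We have shown that the rational Lie algebra $\mathfrak n\cap\Ad(\gamma)\mathfrak h$ is non-zero for every $\gamma\in\Gamma$. Every point of $\Gamma/\Lambda$ thus has infinite stabiliser in $\mathbf N(\Z)$. If $(F_j)$ is a two-sided F{\o}lner sequence of $\mathbf N(\Z)$, it follows that $|F_jC|=o(|F_j|)$ for every finite $C\subset\Gamma/\Lambda$. Every invariant random subset therefore has zero entropy under $\mathbf N(\Z)$. A non-trivial Bernoulli shift over $\Gamma$ has positive entropy under this amenable group, so it cannot be a factor.

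\emph{Part (3).} We use the classification in \cite[Table~1]{BK3}. A proper semisimple subalgebra of $\mathfrak{sl}_n(\mathbb C)$ giving a non-tempered pair is either the symplectic algebra of a form on $\mathbb C^n$, or is of the form $\mathfrak{sl}(E)\oplus\mathfrak h_2$, where $\mathbb C^n=E\oplus W$, $\mathfrak h_2\subset\mathfrak{sl}(W)$ and $\dim E\geq\dim W+2$.

In the first case the invariant form $\omega$ is unique up to a scalar, so it can be taken rational. We let $\mathcal U$ be the set of $g$ for which $g\omega$ is not proportional to $\omega$, and apply Theorem \ref{thm:reduction}(b). In the second case, $E$ is the only irreducible summand of dimension greater than $n/2$, and $W$ is the sum of the others. So both are defined over $\Q$, and $\Lambda\supset\Lambda_\sigma$ for $\sigma=(E,W)$. We let $\mathcal U$ be the set of $g$ for which $g\sigma$ is transverse to $\sigma$, and apply Theorem \ref{thm:reduction}(a).
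\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symplectic}]
Apply Theorem \ref{thm:reduction}(b) to the indicator functions of the events $\{y_i\in S\}$, with $\cB=\bigvee_s\cN^s$. For distinct $y_0,\ldots,y_k\in Y$ this gives
$$\mathbb P[y_0,\ldots,y_k\in S]=\E[p_{y_0}\cdots p_{y_k}].$$
The independently sampled set has the same inclusion probabilities, and these determine the law.
\end{proof}

\end{document}
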